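\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the life period asymptotics for subcritical
branching processes with immigration in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Li, Vatutin and Zhang described the tail of the life period of a
subcritical branching process in random environment with immigration stopped
at zero. We give a short proof of their theorem. It rests on a monotonicity
property of iterated generating functions, which shows that only the two ends
of the environment and the final position of the associated random walk
matter. We also show that the two weakly subcritical assertions of the theorem
are false without a logarithmic moment condition omitted from the original
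statement. All the limits are shown to exist under the original hypotheses;
the condition serves only to decide whether they vanish.
\end{abstract}

\section{Introduction and statement of main results}

A site visited by immigrants is alternately empty and occupied, and an
interval of occupation is called a life period. For Galton--Watson processes
the length of a life period was studied by Zubkov \cite{Zub}. In a random
environment the critical case was treated in \cite{DLVZ}, and the subcritical
case by Li, Vatutin and Zhang \cite{LVZ}. This note gives a simpler proof of
the main theorem of \cite{LVZ} and corrects its statement. We refer throughout
to the arXiv version of that paper.

Let $F$ and $G$ be independent random probability generating functions, and
let the environment $(F_n,G_n)$, $n\ge0$, consist of independent copies of
$(F,G)$. Given the environment, the process evolves as follows. The initial
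size $W_0$ has generating function $(G_0(s)-G_0(0))/(1-G_0(0))$. The $W_{n-1}$
particles of generation $n-1$ reproduce independently according to $F_n$ and
have $T_n$ children in total. If $T_n=0$, then $W_n=0$. Otherwise
$W_n=T_n+\eta_n$, where the number of immigrants $\eta_n$ is drawn
independently according to $G_n$. We study the tail of
\[
\zeta:=\min\{n\ge1:W_n=0\}
\]
under the annealed law $\mathbf P$.

We assume that $X:=\log F'(1)$ is a.s. finite. The associated random walk is
$S_n:=X_1+\dots+X_n$, where $X_i:=\log F_i'(1)$ and $S_0=0$. For $i<n$ put
$F_{i,n}:=F_{i+1}\circ\dots\circ F_n$, and let $F_{n,n}(s):=s$. For $n\ge0$
define $R_n:=\mathbf P(\zeta>n)$ and
\begin{align*}
H_n&:=\mathbf E\Big[\big(1-G_0(F_{0,n+1}(0))\big)
      \prod_{i=1}^nG_i(F_{i,n+1}(0))\Big],
&\mathcal H(s)&:=\sum_{n\ge0}H_ns^n,\\
H_n^*&:=\mathbf E\Big[\frac{1-G_0(F_{0,n+1}(0))}{1-G_0(0)}
      \prod_{i=1}^nG_i(F_{i,n+1}(0))\Big],
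&\mathcal H^*(s)&:=\sum_{n\ge1}H^*_ns^n.
\end{align*}
Note that $H_0^*=R_1$. The following four hypotheses are those of \cite{LVZ}.

\textbf{Hypothesis A1}. We have $-\infty\le\mathbf E[X]<0$, and the process is
strongly subcritical ($-\infty<\mathbf E[Xe^X]<0$), intermediate subcritical
($\mathbf E[Xe^X]=0$) or weakly subcritical ($\mathbf E[Xe^{\beta X}]=0$ for
some $0<\beta<1$).

Put $\delta:=1$ in the first two cases and $\delta:=\beta$ in the third, and
let $\gamma:=\mathbf E[e^{\delta X}]$. By convexity, $\gamma<1$. Let
$\mathbb P$ be the measure under which the environment is i.i.d. with
one-step law $\gamma^{-1}e^{\delta X}d\mathbf P$. Then $\mathbb E[X]<0$ in the
strongly subcritical case and $\mathbb E[X]=0$ in the other two. The law of
$G$ does not change.

\textbf{Hypothesis A2}. The law of $X$ is nonlattice. In the intermediate and
weakly subcritical cases its $\mathbb P$-law is attracted to a two-sided
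stable law of index $\alpha\in(1,2]$.

In these two cases let $a_n$ be an increasing sequence, regularly varying with
index $1/\alpha$, such that $S_n/a_n$ converges to the stable law, and put
$b_n:=na_n$. Thus $\sum 1/b_n<\infty$ and $\sum n/b_n=\infty$. For
$d\in\mathbb N$ let $\vartheta(d):=e^{-2X}\sum_{j\ge d}j^2F(\{j\})$, where
$F(\{j\})$ is the coefficient of $s^j$ in $F$.

\textbf{Hypothesis A3}. In the strongly subcritical case
$\mathbb E[\log^+\vartheta(d)]<\infty$ for some $d$. In the intermediate
subcritical case
\begin{equation}\label{M}
\mathbb E\big[(\log^+\vartheta(d))^{\alpha+\epsilon}\big]<\infty
\quad\text{for some }d\in\mathbb N\text{ and }\epsilon>0.
\end{equation}

\textbf{Hypothesis A4}. We have $G(0)<1$ a.s. and
$\mu:=\mathbf E[G'(1)/(1-G(0))]<\infty$.

\begin{theorem}\label{main}
Assume Hypotheses A1--A4 and let $n\to\infty$.

1) If $r\mathcal H(r)=1$ for some $r\in(1,\gamma^{-1})$, then
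\[
\mathbf P(\zeta>n)\sim
\frac{r\mathcal H^*(r)+rR_1}{\mathcal H(r)+r\mathcal H'(r)}\,r^{-n-1}.
\]

2) If the process is weakly subcritical and
$\gamma^{-1}\mathcal H(\gamma^{-1})<1$, then
\[
b_n\gamma^{-n}\mathbf P(\zeta>n)\to C_1\in[0,\infty).
\]
Under (\ref{M}) we have $C_1>0$, so that
$\mathbf P(\zeta>n)\sim C_1\gamma^n/b_n$.

3) If the process is weakly subcritical and
$\gamma^{-1}\mathcal H(\gamma^{-1})=1$, then
\[
\gamma^{-n}\mathbf P(\zeta>n)\to C_2\in[0,\infty).
\]
Under (\ref{M}) we have $C_2=0$, so that $\mathbf P(\zeta>n)=o(\gamma^n)$.
\end{theorem}

\begin{remark}\label{root}
In the strongly and intermediate subcritical cases the root required in
point 1) always exists. This is proved in Section \ref{other}.
\end{remark}

\begin{remark}
In \cite{LVZ} the conclusions $C_1>0$ and $C_2=0$ are asserted without
(\ref{M}), since Hypothesis A3 says nothing about the weakly subcritical case.
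In that generality both are false, as Section \ref{example} shows. The gap is
in Lemma 6 of \cite{LVZ}, where a martingale limit is taken to be nonzero
because the martingale has positive mean. Condition (\ref{M}) is the standard
assumption for weakly subcritical processes; see \cite[Assumption A3]{ABKV}.
\end{remark}

The difficult part of the theorem is the asymptotics of $H_n$ in the weakly
subcritical case. The proof in \cite{LVZ} splits the walk at its minimum,
constructs limits of branching martingales with immigration, and applies two
conditional limit theorems \cite[Theorems 2.7 and 2.8]{ABKV}, one for an early
minimum and one for a late minimum. We use none of these. One deterministic
lemma shows that the branching in the middle of the environment may be
replaced by its mean, and what remains is an expectation for a killed random
walk. The exact asymptotics of $H_n$ in the other two cases, also derived in
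\cite{LVZ}, are not needed.

Several ingredients are borrowed. Cutting the environment at $n/2$ and
dominating each half by a conditioned walk goes back to
\cite[Lemma 2.5]{AGKV} and \cite{ABKV}. The monotonicity of the sequence $t_j$
below is \cite[Lemma 2.3]{GKV}, and our lower bound starts from an inequality
of Agresti \cite{Agr}. A fixed barrier and an approximation by the two ends of
the environment are also used in \cite{GLL}, for finite Markov environments
without immigration. Shklyaev \cite{Shk} recently obtained purely exponential
asymptotics, as in point 1), for a wider class of absorbed chains under other
moment conditions. The regimes of points 2) and 3) are not covered there.

Below, $C$ denotes a positive constant that may change from line to line, and
a subscript shows a parameter on which it depends.

\section{Auxiliary results}

The $G_i$ are independent of each other and of the $F_i$, so they can be
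averaged out. Put
\[
g(s):=\mathbf E[G(s)],\qquad
g_*(s):=\mathbf E\Big[\frac{G(s)-G(0)}{1-G(0)}\Big].
\]
These are generating functions with means at most $\mu$. Let $B$ stand for
either of them, and define
\[
\Phi_n:=\big(1-B(F_{0,n}(0))\big)\prod_{i=1}^{n-1}g(F_{i,n}(0)).
\]
Then $\mathbf E[\Phi_n]=\gamma^n\mathbb E[e^{-\delta S_n}\Phi_n]$ equals
$H_{n-1}$ if $B=g$, and $H^*_{n-1}$ if $B=g_*$.

Every generating function $f$ with finite mean satisfies
\begin{equation}\label{convex}
1-f(s)\le f'(1)(1-s),\qquad f(s)\ge s^{f'(1)},\qquad 0\le s\le1,
\end{equation}
where $f'(1)>0$. Set $L_n:=\min(S_0,\dots,S_n)$ and
$M_n:=\max(S_1,\dots,S_n)$. Since
$1-F_{0,n}(0)\le1-F_{0,i}(0)\le e^{S_i}$ for $i\le n$, we get
\begin{equation}\label{upper}
\Phi_n\le\mu e^{L_n}\le\mu e^{\delta S_n},\qquad
\max(H_{n-1},H_{n-1}^*)\le\mu\gamma^n.
\end{equation}

When $n$ is given, a prime on a function of the environment means that it is
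evaluated at $(F_n,\dots,F_1)$ instead of $(F_1,\dots,F_n)$. For example,
$S_j'=S_n-S_{n-j}$. This reversal preserves $\mathbf P$ and $\mathbb P$. Put
\[
\rho_i:=\frac{F_i''(1)}{F_i'(1)^2},\qquad
D_n:=\sum_{i=1}^n\big(e^{S_{i-1}}+\rho_ie^{S_i}\big),
\]
so that $D_n'=\sum_{i=1}^n(e^{S_n-S_i}+\rho_ie^{S_n-S_{i-1}})$. One lower
bound serves in all three cases.

\begin{lemma}\label{lower}
For each $K>0$ there is $c_K>0$ such that, for all $n\ge1$,
\[
H_n\ge c_K\gamma^n\,\mathbb E\big[e^{(1-\delta)S_n};D_n'\le K\big].
\]
\end{lemma}

\textbf{Proof} If $X<0$, then $0<F(0)<1$. So we can choose $\varepsilon>0$
such that $s:=F_{n+1}(0)$ lies in $[\varepsilon,1-\varepsilon]$ with positive
$\mathbf P$-probability. Suppose that this happens and that $D_n'\le K$. The
two events are independent.

Mark each child of a particle independently with probability $1-t$. The second
moment inequality for the number of marked children gives
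\[
\frac1{1-F_i(t)}\le\frac{e^{-X_i}}{1-t}+\rho_i,\qquad 0\le t<1.
\]
Iteration yields Agresti's bound
\[
\frac1{1-F_{0,n}(s)}\le\frac{e^{-S_n}}{1-s}+\sum_{i=1}^n\rho_ie^{-S_{i-1}}
\le e^{-S_n}(\varepsilon^{-1}+K).
\]
By (\ref{convex}), $\prod_{i=1}^ng(F_{i,n}(s))\ge s^{\mu D_n'}
\ge\varepsilon^{\mu K}$. Finally, $1-g(t)\ge(1-g(0))(1-t)$ and $g(0)<1$.
Hence $\Phi_{n+1}$, with $B=g$, is at least a positive constant times
$e^{S_n}$. Taking expectations proves the lemma.

\medskip
We next state the facts we need about the walk in the intermediate and weakly
subcritical cases. For $x\ge0$ let
\[
U(x):=1+\sum_{n\ge1}\mathbb P(S_n\ge-x,M_n<0),\qquad
V(x):=1+\sum_{n\ge1}\mathbb P(S_n<x,L_n\ge0).
\]
Both functions are at most $C(1+x)$. They are harmonic for the killed walk, so
there are probability measures $\mathbb P_x^{\pm}$ on environments with
\[
\mathbb E_x^+[\xi]=\frac{\mathbb E[\xi\,U(x+S_n);L_n\ge-x]}{U(x)},\qquad
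\mathbb E_x^-[\xi]=\frac{\mathbb E[\xi\,V(x-S_n);M_n<x]}{V(x)}
\]
for every function $\xi\ge0$ of $F_1,\dots,F_n$; see \cite[Section 2]{ABKV}.
In our notation the subscript locates the barrier, and always $S_0=0$.

(a) \cite[Corollary 2.4]{ABKV} For $\theta>0$, $x\ge0$ and $n\ge1$,
\begin{align*}
b_n\mathbb E[e^{-\theta(x+S_n)};L_n\ge-x]&\le C_\theta U(x),\\
b_n\mathbb E[e^{-\theta(x-S_n)};M_n<x]&\le C_\theta V(x).
\end{align*}

(b) \cite[Proposition 2.1]{ABKV} There is $c>0$ such that, for all $\theta>0$
and $x\ge0$,
\[
b_n\mathbb E[e^{-\theta(x+S_n)};L_n\ge-x]\to
cU(x)\int_0^\infty e^{-\theta y}V(y)\,dy.
\]
By the continuity theorem for Laplace transforms, a bounded factor $f(x+S_n)$
with finitely many discontinuities may be inserted on the left, and $f(y)$ on
the right.

(c) (Lemma 3.1 in each of \cite{ABKV} and \cite{ABKV2}, after
\cite[Lemma 2.7]{AGKV}.) Under (\ref{M}), for every $x\ge0$,
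\[
\sum_{i\ge1}\rho_ie^{-S_{i-1}}<\infty\quad\mathbb P_x^+\text{-a.s.},\qquad
\sum_{i\ge1}\rho_ie^{S_i}<\infty\quad\mathbb P_x^-\text{-a.s.}
\]

Statement (c) is used only for lower bounds. From (a) with $\theta=1/2$ and
the linear bounds on $U$ and $V$ we get
$\mathbb E_x^\pm[e^{\mp S_n}]\le C_x/b_n$. Hence, with no moment condition,
\begin{equation}\label{sums}
\sum_{i\ge0}e^{-S_i}<\infty\quad\mathbb P_x^+\text{-a.s.},\qquad
\sum_{i\ge0}e^{S_i}<\infty\quad\mathbb P_x^-\text{-a.s.}
\end{equation}

\subsection{Weakly subcritical case}

\begin{theorem}\label{weak}
For a weakly subcritical process satisfying Hypotheses A1, A2 and A4, the
limits
\[
\kappa:=\lim_{n\to\infty}b_n\gamma^{-n}H_{n-1},\qquad
\kappa^*:=\lim_{n\to\infty}b_n\gamma^{-n}H^*_{n-1}
\]
exist and are finite. Under (\ref{M}) we have $\kappa>0$.
\end{theorem}

We write $\Phi_n$ in terms of the two halves of the environment, and then
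replace each half by its outermost $k$ elements. For $u\ge0$ put
$s_j(u):=\max(1-ue^{-S_j},0)$ and
\[
A_j(u):=\big(1-B(F_{0,j}(s_j(u)))\big)\prod_{i=1}^jg\big(F_{i,j}(s_j(u))\big).
\]
Further, let $q_0:=0$, $q_j:=F_j(q_{j-1})$, and
\[
t_j:=e^{-S_j}(1-q_j),\qquad \pi_j:=\prod_{i=1}^{j-1}g(q_i).
\]
Since $q_j'=F_{n-j,n}(0)$, we have $s_m(e^{S_n}t'_{n-m})=F_{m,n}(0)$.
Therefore
\begin{equation}\label{split}
\Phi_n=A_m\big(e^{S_n}t'_{n-m}\big)\,\pi'_{n-m},\qquad 1\le m<n.
\end{equation}

\begin{lemma}\label{mono}
In every fixed environment the sequences $t_j$ and $\pi_j$ are nonincreasing
and lie in $[0,1]$, and each $A_j$ is a $\mu$-Lipschitz function with values
in $[0,1]$. If $\sum e^{-S_i}<\infty$, then $A_j$ converges uniformly on
bounded intervals as $j\to\infty$.
\end{lemma}

\textbf{Proof} The claim about $\pi_j$ is clear, and that about $t_j$ follows
from (\ref{convex}) and $t_0=1$.

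Write $A_j=\psi P$, where $\psi$ is the first factor in the definition and $P$
is the product. The function $\psi$ is nondecreasing and $\mu$-Lipschitz, with
$\psi(0)=0$. The function $P$ is a generating function evaluated at $s_j(u)$.
So it is convex and nonincreasing with values in $[0,1]$, whence
$-1\le u\,dP/du\le0$. Thus $P\,d\psi/du\in[0,\mu]$ and
$\psi\,dP/du\in[-\mu,0]$ almost everywhere, and $A_j$ is $\mu$-Lipschitz.

By (\ref{convex}), $F_{j+1}(s_{j+1}(u))\ge s_j(u)$. Hence $F_{i,j}(s_j(u))$ is
nondecreasing in $j\ge i$ and is at least $1-ue^{-S_i}$. So each factor of
$A_j(u)$ converges, and the product of the factors with $i>I$ differs from $1$
by at most $\mu u\sum_{i>I}e^{-S_i}$. This gives pointwise convergence, and
the Lipschitz bound makes it uniform on bounded intervals. The lemma is
proved.

\medskip
For $a>0$ put
\[
\Omega_n:=\{L_n\ge-a,\ S_n<a\},\qquad
Q_n[\xi]:=b_n\mathbb E[\xi e^{-\beta S_n};\Omega_n].
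\]

\begin{lemma}\label{dom}
If $\xi\ge0$ is a function of $F_1,\dots,F_j$ and $1\le j\le2n/3$, then
\[
Q_n[\xi]\le C_a\mathbb E_a^+[\xi],\qquad
Q_n[\xi']\le C_a\mathbb E_{2a}^-[\xi].
\]
\end{lemma}

\textbf{Proof} For the first bound, drop the restriction $S_n<a$, condition on
$F_1,\dots,F_j$, and apply (a) with $x=a+S_j$ to the remaining $n-j$ steps.
Since $b_n\le Cb_{n-j}$, this gives
$Q_n[\xi]\le C_a\mathbb E[\xi U(a+S_j);L_j\ge-a]$.

On $\Omega_n$ we have $M_n'<2a$ and $|S_n'|\le a$. Reversing the environment,
we get
\[
Q_n[\xi']\le C_ab_n\mathbb E[\xi e^{-\beta(2a-S_n)};M_n<2a].
\]
Now argue as before, using the second inequality of (a) with $x=2a-S_j$. The
lemma is proved.

\medskip
\textbf{Proof of Theorem \ref{weak}} We must show that
$b_n\mathbb E[e^{-\beta S_n}\Phi_n]$ converges. Put $m:=\lfloor n/2\rfloor$.

\emph{Step 1: restriction to $\Omega_n$.} Let
$\theta:=\min(\beta,1-\beta)/2$, $j:=\lceil-L_n\rceil$ and $y:=j+S_n\ge0$.
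Outside $\Omega_n$ we have $j+y\ge a$, so
\[
e^{L_n-\beta S_n}\le e^{1-(1-\beta)j-\beta y}
\le e^{1-\theta a}e^{-\theta j}e^{-\theta y}.
\]
Summing over the values of $j$ and using (\ref{upper}) and (a), we obtain
\begin{equation}\label{step1}
0\le b_n\mathbb E[e^{-\beta S_n}\Phi_n]-Q_n[\Phi_n]
\le Ce^{-\theta a}\sum_{j\ge0}e^{-\theta j}U(j)\le Ce^{-\theta a},
\end{equation}
where $C$ depends on neither $a$ nor $n$.

\emph{Step 2: removal of the middle.} For $1\le k\le m$ put
$\Phi_{n,k}:=A_k(e^{S_n}t_k')\pi_k'$, and let $\|\cdot\|$ be the supremum norm
on $[0,e^a]$. By (\ref{split}) and Lemma \ref{mono}, on $\Omega_n$
\[
|\Phi_n-\Phi_{n,k}|\le\|A_m-A_k\|+\mu e^a(t_k'-t'_{n-m})+(\pi_k'-\pi'_{n-m}).
\]
Lemma \ref{dom} therefore bounds $Q_n[|\Phi_n-\Phi_{n,k}|]$, uniformly in $n$,
by
\[
\varepsilon_k(a):=C_a\mathbb E_a^+\Big[\sup_{j\ge k}\|A_j-A_k\|\Big]
+C_a\mathbb E_{2a}^-[t_k-t_\infty+\pi_k-\pi_\infty].
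\]
By (\ref{sums}), Lemma \ref{mono} and bounded convergence,
$\varepsilon_k(a)\to0$ as $k\to\infty$.

\emph{Step 3: the limit for fixed $a$ and $k$.} For $n>2k$, condition on the
first $k$ and the last $k$ of $F_1,\dots,F_n$. Their joint law does not depend
on $n$. Put $x:=a+S_k$ and $y:=a+S_{n-k}$, so that $S_n=y+S_k'-a$. The event
$\Omega_n$ then says that $L_k\ge-a$, that the $n-2k$ middle steps lead from
$x$ to $y$ without going below $0$, and that $y$ lies in an interval
determined by the last $k$ elements. Moreover, $\Phi_{n,k}$ is a continuous
function of $y$ with values in $[0,1]$.

By (b), the conditional expectation of
$b_n\Phi_{n,k}e^{-\beta S_n}1_{\Omega_n}$ converges as $n\to\infty$. By (a),
it is at most
\[
C_{a,k}\,U(a+S_k)1_{\{L_k\ge-a\}}e^{-\beta S_k'},
\]
which is integrable because $\mathbb E[e^{-\beta S_k'}]=\gamma^{-k}$. Hence
$Q_n[\Phi_{n,k}]$ has a finite limit.

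So $b_n\mathbb E[e^{-\beta S_n}\Phi_n]$ eventually stays within
$Ce^{-\theta a}+\varepsilon_k(a)$ of a convergent sequence. This error is
arbitrarily small if we choose first $a$ and then $k$ large. Thus $\kappa$ and
$\kappa^*$ exist and are finite.

\emph{Step 4: positivity.} Assume (\ref{M}) and take $a=1$. By (b), $Q_n[1]$
has a positive limit. On $\Omega_n$,
\[
D_n'\le e\sum_{i=1}^m\big(e^{-S_i}+\rho_ie^{-S_{i-1}}\big)+D'_{n-m}.
\]
By Lemma \ref{dom}, (c) and (\ref{sums}), $Q_n[1_{\{D_n'>K\}}]\to0$ as
$K\to\infty$, uniformly in $n\ge2$. So $\liminf_nQ_n[1_{\{D_n'\le K\}}]>0$ for
some $K$. Lemma \ref{lower} gives
$b_n\gamma^{-n}H_n\ge c_Ke^{-1}Q_n[1_{\{D_n'\le K\}}]$, whence $\kappa>0$.
The theorem is proved.

\subsection{Intermediate and strongly subcritical cases}\label{other}

This subsection is needed only for Remark \ref{root}. By (\ref{upper}),
$r\mathcal H(r)$ is continuous on $[1,\gamma^{-1})$, so the remark follows
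from the next lemma.

\begin{lemma}
Under Hypotheses A1--A4, in the intermediate and strongly subcritical cases,
$\mathcal H(1)<1$ and $\mathcal H(\gamma^{-1})=\infty$.
\end{lemma}

\textbf{Proof} Reversing the environment gives
$H_n=\mathbf E[\pi_{n+1}-\pi_{n+2}]$, so
$\mathcal H(1)=1-\mathbf E[\pi_\infty]$. By (\ref{convex}),
$\pi_\infty\ge q_1^{\mu\Sigma}$ with $\Sigma:=\sum_{i\ge1}e^{S_i-S_1}$. Since
$\mathbf E[X]<0$, we have $\Sigma<\infty$ $\mathbf P$-a.s. and
$\mathbf P(q_1>0)>0$. Hence $\mathcal H(1)<1$.

By Lemma \ref{lower} with $\delta=1$, it remains to find $K$ such that
$\sum_n\mathbb P(D_n\le K)=\infty$. In the strongly subcritical case
$\mathbb E[\log^+\rho_1]<\infty$, because $\rho_1$ is distributed as a
variable bounded by $\vartheta(d)+de^{-X}$. The strong law of large numbers
then gives $D_\infty<\infty$ $\mathbb P$-a.s., which suffices.

In the intermediate case, (c) and (\ref{sums}) provide $K$ with
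$\mathbb P_0^-(D_\infty\le K)>0$. Let
$\nu:=\min\{n\ge1:D_n>K\text{ or }S_n\ge0\}$. For every $n$,
\[
\mathbb P_0^-(D_\infty\le K)\le\mathbb E[V(-S_n);\nu>n]
\le C\,\mathbb E\Big[1+\sum_{i\le\nu}|X_i|;\nu>n\Big].
\]
If $\mathbb E[\nu]$ were finite, the right-hand side would tend to zero by
Wald's identity. Hence
$\sum_n\mathbb P(D_n\le K)\ge\sum_n\mathbb P(\nu>n)=\infty$. The lemma is
proved.

\section{Proof of Theorem \ref{main}}

We need an elementary lemma on defective renewal equations. It is of the type
studied in \cite{CNW}; we include a proof because our limits may vanish.

\begin{lemma}\label{defective}
Let $u_n=v_n+\sum_{k=1}^{n-1}p_ku_{n-k}$ for $n\ge1$, where $p_n,v_n\ge0$ and
$p:=\sum p_n<1$. If $b_np_n\to\kappa$ and $b_nv_n\to\kappa^*$ with finite
limits, then $u:=\sum u_n<\infty$ and
\[
b_nu_n\to\frac{\kappa^*+\kappa u}{1-p}.
\]
\end{lemma}

\textbf{Proof} Summing the equation gives $u\le(1-p)^{-1}\sum v_n<\infty$. Fix
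$\lambda>1$ with $\lambda p<1$. Choose $\varepsilon\in(0,1)$ such that
$1\le b_n/b_{n-k}\le\lambda$ for $k\le\varepsilon n$ and large $n$. By
dominated convergence,
$b_n\sum_{j<(1-\varepsilon)n}p_{n-j}u_j\to\kappa u$. So $w_n:=b_nu_n$
satisfies
\[
w_n=\kappa^*+\kappa u+o(1)+\sum_{k\le\varepsilon n}
\frac{b_n}{b_{n-k}}\,p_kw_{n-k}.
\]
In particular $w_n\le C+\lambda p\max_{j<n}w_j$ for large $n$, so $w_n$ is
bounded. The same formula now gives
\[
\frac{\kappa^*+\kappa u}{1-p}\le\liminf w_n\le\limsup w_n
\le\frac{\kappa^*+\kappa u}{1-\lambda p}.
\]
Letting $\lambda\downarrow1$ proves the lemma.

\medskip
The tail $R_n$ satisfies the renewal equation \cite[Lemma 1]{DLVZ}
\begin{equation}\label{renewal}
R_n=H^*_{n-1}+\sum_{k=1}^{n-1}R_kH_{n-1-k},\qquad n\ge1.
\end{equation}
To see this, let immigration continue after extinction, which does not change
$\zeta$. Call the progeny of the particles arriving at time $k$ clan $k$, the
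initial particles founding clan $0$. Split $\{\zeta>n\}$ according to the last
clan $k<n$ present in generation $n$. The $k$th part is the intersection of
$\{\zeta>k\}$ with the event that clan $k$ is present in generation $n$ and
clans $k+1,\dots,n-1$ are not. For $k\ge1$ the first event involves only
$G_0,\dots,G_{k-1},F_1,\dots,F_k$ and the variables drawn from them. The
second involves only the remaining generating functions and the later clans.
So they are independent, with probabilities $R_k$ and $H_{n-1-k}$. The part
$k=0$ has probability $H^*_{n-1}$.

For $1<r\le\gamma^{-1}$ put
\[
u_n:=r^nR_n,\qquad v_n:=r^nH^*_{n-1},\qquad p_n:=r^nH_{n-1}.
\]
Then (\ref{renewal}) becomes $u_n=v_n+\sum_{k=1}^{n-1}p_ku_{n-k}$, with
$\sum p_n=r\mathcal H(r)$ and $p_1>0$. If $\sum p_n=1$ and $\sum v_n<\infty$,
the renewal theorem \cite[XIII.10, Theorem 1]{Fel} states that
\begin{equation}\label{Feller}
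u_n\to\frac{\sum_kv_k}{\sum_kkp_k},
\end{equation}
the limit being zero when the denominator is infinite.

\medskip
\textbf{Proof of Point 1)} Take $r$ to be the root. By (\ref{upper}) both
series in (\ref{Feller}) converge. Their sums are $r\mathcal H^*(r)+rR_1$ and
$r(\mathcal H(r)+r\mathcal H'(r))$, which gives the claim.

\medskip
\textbf{Proof of Point 2)} Take $r=\gamma^{-1}$. Theorem \ref{weak} and Lemma
\ref{defective} give convergence to
\begin{equation}\label{C1}
C_1=\frac{\kappa^*+\kappa\sum_{n\ge1}\gamma^{-n}R_n}
{1-\gamma^{-1}\mathcal H(\gamma^{-1})}.
\end{equation}
Under (\ref{M}) we have $\kappa>0$, and so $C_1>0$.

\medskip
\textbf{Proof of Point 3)} Take $r=\gamma^{-1}$. By Theorem \ref{weak},
$v_n=O(1/b_n)$ is summable, so (\ref{Feller}) gives convergence to a finite
limit $C_2$. Under (\ref{M}) we have $np_n\sim\kappa/a_n$ with $\kappa>0$.
Hence $\sum np_n=\infty$ and $C_2=0$. Theorem \ref{main} is proved.

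\section{The moment condition cannot be omitted}\label{example}

Under $\mathbf P$, let $X$ have density proportional to $e^{-x/2}$ on
$[-1,1]$. Let $N\ge3$ be an independent integer-valued random variable with
$\mathbf P(\log N>t)\ge t^{-1/2}$ for $t\ge2$. For $\lambda>0$ put
\[
F(s):=1-\frac{e^X}{N}(1-s^N),\qquad G(s):=e^{\lambda(s-1)}.
\]
The process is weakly subcritical with $\beta=1/2$ and
$e^{-1/2}\le\gamma<1$. Under $\mathbb P$ the variable $X$ is uniform on
$[-1,1]$. Thus Hypotheses A1--A4 hold.

For $1\le i\le n$ we have
\[
1-F_{0,n}(0)\le e^{S_{i-1}}(1-F_i(0))=e^{S_i}/N_i\le e^n/N_i.
\]
Use this bound if $\log N_i>2n$ for some $i\le n$, and the bound $e^{S_n/2}$
otherwise. This gives
\[
\gamma^{-n}\mathbf E[1-F_{0,n}(0)]\le e^{-n/2}+\big(1-(2n)^{-1/2}\big)^n
\le e^{-n/2}+e^{-\sqrt{n/2}}=:\varepsilon_n.
\]
Hence $\gamma^{-n}H_{n-1}\le\lambda\varepsilon_n$ and
$\gamma^{-n}H^*_{n-1}\le\mu\varepsilon_n$. In particular $\kappa=\kappa^*=0$
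and $\sum n\gamma^{-n}H_{n-1}<\infty$.

By the same bounds, $\gamma^{-1}\mathcal H(\gamma^{-1})$ is continuous in
$\lambda$ and tends to $0$ as $\lambda\to0$. It exceeds $1$ for large
$\lambda$, because $H_0\to1$ as $\lambda\to\infty$. So for small $\lambda$ we
are in the setting of point 2), and (\ref{C1}) gives $C_1=0$. For some
$\lambda$ we are in the setting of point 3), and (\ref{Feller}) gives $C_2>0$.

\end{document}
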